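\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\run}[2]{\langle #1,#2\rangle}

\title{Three (shifted) runners for four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The shifted lonely runner conjecture predicted that \(n\) runners with distinct positive integer velocities and arbitrary starting points are at some time all at distance at least \(1/(n+1)\) from the origin. The correct bound has the form \(1/(n+1+E_n)\), and Poliakova proved that \(E_n\ge\lfloor n/287\rfloor\). We give a short direct proof. It rests on the pigeonhole principle, a single formula for all the shifted runners, and an exchange of four runners for three. The same construction gives \(E_n\ge n/143-o(n)\).
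\end{abstract}

\section*{Introduction}

Let \(n\) runners with distinct positive integer velocities leave the origin of a circle of length \(1\) together. The lonely runner conjecture of Wills \cite{Wills} and Cusick \cite{Cusick} predicts a moment at which none of them is closer to the origin than \(1/(n+1)\). Its shifted version (SLR), recorded in \cite[Conjecture~10]{BHS}, makes the same prediction for arbitrary starting points. The first conjecture is open. The second was refuted by Blanco, Criado and Santos \cite{BCS}, whose computations give counterexamples for \(5\le n\le17\).

Beck and Everett \cite{BE} asked for the bound that should replace \(1/(n+1)\) when \(n\) is small, and Zhang \cite{Zhang} asked whether SLR fails for all \(n\ge5\). Poliakova \cite{Poliakova} studied large \(n\). Writing the correct bound as \(1/(n+1+E_n)\), she proved
\[
E_n\ge\lfloor n/287\rfloor .
\]
Like Goddyn and Wong \cite{GW} in the unshifted problem, she modifies the standard configuration \(1,\dots,N\). She develops a framework of local uniform rules, proves a general bound for such rules in terms of a modified Schnirelmann density, and verifies a rule that replaces nine runners by eight. The best coefficient among the further rules in her tabulated list is \(1/224\).

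This note proves her theorem directly, with no such framework. All our new runners come from one formula, so one congruence and one inequality decide every covering question. The basic step is also smaller: it exchanges the four runners \(4u,8u,12u,24u\) for three. Suitable quadruples of this shape tile the multiples of \(4\). We make the exchange on every tile with \(24u\le N\) and then repair the repeated velocities. Per unit length of the range of \(u\), the exchanges save \(1/2\) of a runner and the repairs cost \(1/3\). The difference gives about twice the coefficient \(1/287\).

The covering mechanism is Poliakova's. The shifts we use all occur in \cite{Poliakova}, and we found the exchange by taking her rule apart. Our contribution is the single formula, the reduction to an exchange of four for three, and the tiling with its direct count. The proof uses no result from \cite{Poliakova}.

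\section{The setting and the theorems}

A runner with velocity \(v\) and shift \(s\) is at position \(s+vt\) modulo \(1\) at time \(t\in\R\). Her \emph{speed} is \(|v|\). With \(\norm{x}\) the distance from \(x\) to \(\Z\), the number \(E_n\) is given by
\[
\frac1{n+1+E_n}=\inf_{v,s}\;\max_{t}\;\min_{1\le i\le n}\norm{s_i+v_it},
\]
where \(v_1,\dots,v_n\) are distinct positive integers and the shifts \(s_i\) are arbitrary.

\begin{theorem}[Poliakova]\label{thm:main}
We have \(E_n\ge\lfloor n/287\rfloor\) for all \(n\ge1\), and \(E_n\ge1\) for all \(n\ge95\).
\end{theorem}

The construction that proves this also gives a better coefficient.

\begin{theorem}\label{thm:asymptotic}
We have \(\liminf_{n\to\infty}E_n/n\ge1/143\).
\end{theorem}

Given \(\delta>0\), a runner \emph{covers} the time \(t\) if \(\norm{s+vt}\le\delta\). A \emph{\(\delta\)-cover} is a set of runners who together cover all \(t\in\R\). To prove \(E_n\ge g\), it suffices to find a \(1/(n+g+1)\)-cover by at most \(n\) runners with distinct positive rational speeds. Indeed, changing \(s+vt\) to \(-s-vt\) makes a negative velocity positive, rescaling time clears denominators, and adding runners preserves a cover.

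\section{One formula for the new runners}

Fix a positive integer \(N\) and put \(\delta=1/(N+1)\). For a nonzero integer \(d\) and \(m\in\{1,2,4\}\), let \(\run dm\) be the runner whose position at time \(t\) is
\[
\frac{dt+1+\delta}{m}.
\]
Her speed is \(|d|/m\).

\begin{lemma}\label{lem:cover}
Let \(q\) be a positive integer, and suppose that \(qt=k+z\delta\) with \(k\) an odd integer and \(|z|\le1\). Then \(t\) is covered
\begin{enumerate}[label=\upshape(\alph*),itemsep=0pt]
\item by \(\run q2\);
\item by \(\run{3q}2\) if \(z\le0\), and by each of \(\run{-q}1\) and \(\run{-2q}1\) if \(z\ge0\);
\item by one of \(\run q4\) and \(\run{3q}4\).
\end{enumerate}
\end{lemma}

\begin{proof}
The runner \(\run{jq}m\) is at \(\frac{jk+1}m+\frac{jz+1}m\,\delta\), so she covers \(t\) whenever
\[
m\mid jk+1\qquad\text{and}\qquad|jz+1|\le m .
\]
In (a) and (b) the divisibility is clear, and \(jz+1\) lies in \([0,2]\), \([-2,1]\), \([0,1]\) and \([-1,1]\), respectively. In (c) the inequality holds for both \(j=1\) and \(j=3\), and one of \(k\) and \(3k\) is \(-1\) modulo \(4\).
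\end{proof}

\section{A runner-saving exchange}

Call a positive integer \emph{balanced} if it has the form \(4^i9^jb\) with \(i,j\ge0\) and \(b\) coprime to \(6\). Let \(G(N)\) be the number of balanced integers in \([1,N/24]\) that are not coprime to \(6\).

\begin{proposition}\label{prop:construction}
There is a \(1/(N+1)\)-cover by \(N-G(N)\) runners with distinct positive rational speeds.
\end{proposition}

\begin{proof}
Among the integers in \([1,N/24]\), let \(U\) be the set of balanced ones and \(C\) the set of odd ones. Start with the unshifted runners of velocities \(1,\dots,N\), and make two changes.
\begin{description}[itemsep=0pt]
\item[Exchange.] For each \(u\in U\), remove \(4u,8u,12u,24u\) and insert \(\run{-8u}1\), \(\run{12u}2\), \(\run{24u}2\).
\item[Repair.] Remove \(6c\) for each \(c\in C\), and insert \(\run{6c}4\) for each \(c\in C\cup3C\).
\end{description}

\emph{Every time \(t\) is covered.} Two of the points \(0,t,\dots,Nt\) are within \(\delta\) of each other on the circle. Hence \(qt=k+z\delta\) for some integers \(1\le q\le N\) and \(k\), with \(|z|\le1\). Take \(q\) minimal. If the runner \(q\) was kept, she covers \(t\). If she was removed, then \(q\) is even, and \(k\) is odd because otherwise \(q/2\) would do. Now Lemma~\ref{lem:cover} gives an inserted runner who covers \(t\): use (a) for \(q=12u,24u\), use (b) for \(q=4u,8u\), and use (c) for \(q=6c\).

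\emph{The speeds are distinct.} The repair inserts the distinct non-integers \(3c/2\). The exchange inserts the speeds \(8u,6u,12u\). These are distinct, since the parities of the exponents of \(2\) and \(3\) tell the three kinds apart. They are also vacant: \(8u\) and \(12u\) were removed in the exchange, and \(6u\) was removed in the repair if \(u\) is odd, or as \(24(u/4)\) if \(u\) is even.

\emph{There are \(N-G(N)\) runners.} The same parities show that the quadruples \(\{4u,8u,12u,24u\}\) are disjoint. They contain no \(6c\), as \(4\nmid6c\). So the exchange saves \(|U|\) runners. The set \(C\) splits into strings \(b,3b,\dots,3^rb\), one for each \(b\in U\) coprime to \(6\), and passing to \(C\cup3C\) lengthens each string by one term. So the repair costs one runner for each such \(b\), and the net saving is \(G(N)\).
\end{proof}

Taking \(N=n+g\) for an integer \(g\ge0\), we conclude that
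\begin{equation}\label{eq:criterion}
G(n+g)\ge g\quad\Longrightarrow\quad E_n\ge g .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(g=\lfloor n/287\rfloor\), so that \((n+g)/24\ge12g\). There are \(g\) integers \(b\in[1,3g]\) coprime to \(6\), one in each successive triple. The numbers \(4b\) are all counted by \(G(n+g)\), and \eqref{eq:criterion} gives \(E_n\ge g\). If \(n\ge95\), then \(4\) is counted by \(G(n+1)\), so \(E_n\ge1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The integers coprime to \(6\) have density \(1/3\). Summing over \((i,j)\ne(0,0)\), by dominated convergence,
\[
\frac{G(N)}N\longrightarrow\frac1{24}\cdot\frac13\sum_{(i,j)\ne(0,0)}\frac1{4^i9^j}
=\frac1{72}\Bigl(\frac43\cdot\frac98-1\Bigr)=\frac1{144}.
\]
If \(0<\gamma<1/143\), then \((1+\gamma)/144>\gamma\). Hence \eqref{eq:criterion} applies with \(g=\lfloor\gamma n\rfloor\) for all large \(n\).
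\end{proof}

\section{Discussion}

The exchange accounts for the nine-runner rule of \cite{Poliakova}. Fix \(b\) coprime to \(6\), make the exchanges \(u=b\) and \(u=4b\), repair the one velocity \(6b\), and double all velocities. The result is that rule, with the shift \((1+\delta)/4\) in place of \(1/4\). Thus it consists of two exchanges and one repair. In our construction the repairs along one string \(b,3b,9b,\dots\) together cost one runner and serve all the exchanges \(u=4^i9^jb\). This is where the better coefficient comes from. The sharing of quarter-shifted runners along such a string, and the shift \((1+\delta)/4\), already appear in \cite[Table~1]{Poliakova}.

We have not tried to optimize the coefficient \(1/143\). Each runner covers a proportion \(2\delta\) of the time, which gives \(E_n\le n-1\), so a wide gap remains. Our construction saves nothing for \(N<96\), and therefore says nothing new about SLR for \(18\le n\le94\).

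\end{document}
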